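# Two-variable Logic with Counting and the Monadic Theory of Countable Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine two-variable logic with counting quantifiers ($\mathrm C^2$) and monadic second-order logic (MSO) over countable linear orders. The $\mathrm C^2$ part may use any number of binary predicates, the order, and functions that are MSO-definable from the order. The MSO part speaks about the order and the unary predicates. We prove that satisfiability of this combination is decidable and Ackermann-complete. In particular, $\mathrm C^2$ is Ackermann-complete over well-orders, over $(\mathbb N,<)$, over $(\mathbb Z,<)$, and in the presence of one well-founded relation. The proof rests on a decision procedure for multicounter systems whose runs are indexed by arbitrary countable linear orders. We also settle the two cases of finite satisfiability with two linear orders that Charatonik and Witkowski left open.

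## 1. Introduction

Two classical routes lead to decidable logics. One limits the number of variables: the two-variable fragment $\mathrm{FO}^2$ is decidable [7, 16], and so is its extension $\mathrm C^2$ by counting quantifiers [8, 18, 19]. The other limits the structures: MSO is decidable over countable linear orders with unary predicates [20, 23]. The two logics have different strengths. In $\mathrm C^2$ one can describe functions and bijections, and hence graphs of unbounded tree-width. In MSO one can express finiteness, well-foundedness and recurrence.

Without counting, infinite orders are well understood. Otto [17] decided $\mathrm{FO}^2$ over linear orders, over well-orders and with a well-founded relation. Manuel and Sreejith [15] studied its expressive power on countable words. Toruńczyk and Zeume [24] decided $\mathrm{FO}^2$ over countable structures with a tree order, a linear order and atoms that are MSO-definable from the tree order.

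With counting, Charatonik and Witkowski [3] showed that finite satisfiability of $\mathrm C^2$ with one linear order is equivalent to emptiness of multicounter automata. That problem is now known to be Ackermann-complete [4, 12, 13]. Their construction reads a finite structure element by element, and they left infinite structures open. Earlier combinations of $\mathrm C^2$ with MSO do not let the two logics share an order. In the theorem of Kotek, Veith and Zuleger [11], which concerns finite structures, the shared relations have bounded tree-width. In that of Herrmann, Peth and Rudolph [9], which concerns countable structures, only unary predicates are shared.

In this paper we show that $\mathrm C^2$, with arbitrary binary predicates, can be added to the whole monadic theory of countable linear orders at no cost in complexity over the finite case. Given a $\mathrm C^2$ sentence $\varphi$ and an MSO sentence $\psi$ about the order and the unary predicates, it is decidable and Ackermann-complete whether $\varphi\wedge\psi$ has a countable model. Moreover, $\varphi$ may use any partial functions definable in MSO from the order. The decidability theorem of [3] is the case where $\psi$ expresses finiteness and the only function is the successor. Other choices of $\psi$ give well-orders, $(\mathbb N,<)$, $(\mathbb Z,<)$ and scattered orders.

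The theorem cannot be extended to a second linear order, or from definable functions to definable relations. For two linear orders we complete the picture of [3]: finite satisfiability is decidable with unary predicates only, and undecidable with one further binary predicate. For two orders without counting see [1, 14, 22].

As in [3], an edge counted at both its ends behaves like a token, produced at the smaller end and consumed at the greater one. On an infinite order, however, tokens cannot be described by a counter updated step by step. The values before a limit do not determine the value at the limit, and a dense order has no steps at all. We show that infinite blocks tolerate surplus tokens. Their behaviour is therefore upward closed, and finitely many such blocks suffice. These blocks can be computed, and the remaining question is one of ordinary multicounter reachability.

Several ingredients are borrowed. Kings and their court come from [7], and the colouring that keeps witnesses apart from [19]. The induction over countable orders is Shelah's [23]; see also [2]. Self-covering loops go back to Karp and Miller [10], and computing an upward-closed set by repeated queries to Valk and Jantzen [25].

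## 2. Preliminaries

Signatures are finite and consist of unary and binary predicates. Orders are strict, structures are non-empty, and "countable" includes finite. As in [3], $\mathrm C^2(*,k,I)$ is $\mathrm C^2$ with any number of unary predicates, the distinguished binary symbols $I$, and $k$ other binary symbols.

An *instance* of $\mathrm C^2{+}\mathrm{MSO}$ consists of:

- a signature with distinguished binary symbols $<,g_1,\dots,g_\ell$;
- a $\mathrm C^2$ sentence $\varphi$ over this signature;
- an MSO sentence $\psi$ and MSO formulas $\gamma_1(x,y),\dots,\gamma_\ell(x,y)$, which use only $<$ and the unary predicates.

A structure is *standard* if it is countable, $<$ is a linear order, and $g_j(a,b)$ holds exactly when $b$ is the unique element satisfying $\gamma_j(a,b)$. Thus $g_j$ is a partial function, and we write $g_j(a)=b$. Examples are the successor, the next element satisfying $P$, and the next limit point. The instance is *satisfiable* if $\varphi\wedge\psi$ has a standard model.

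A *word* is a non-empty countable linear order labelled by letters of a finite alphabet. Given $q$, the *theory* $\theta(w)$ of a word $w$ is the set of MSO sentences of quantifier rank at most $q$ that are true in $w$. We write $\omega^*$ for the reverse of $\omega$.

**Fact 2.1** ([20, 23]). The set $S$ of theories of words is finite. The theory of a concatenation $\sum_{i\in I}w_i$ depends only on the order $I$ and the theories $\theta(w_i)$. Hence $S$ carries a product $st$ and powers $s^\omega$, $s^{\omega^*}$. The set $S$ and these operations are computable in primitive recursive time.

We use multicounter automata in the form of vector addition systems with states (VASS). A VASS has finitely many states and $d$ counters over $\mathbb N$, which it may increment and decrement but not test. Let $F_0(n)=n+1$ and let $F_{j+1}(n)$ be the $(n+1)$-fold iterate of $F_j$ at $n$. The class Ackermann consists of the problems decidable in time $F_{p(n)}(p(n))$ for some primitive recursive $p$. The constants in the next two facts are absolute.

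**Fact 2.2** ([13]). Suppose a VASS with $d$ counters has size at most $n$ in unary, where $n\ge d+2$. If it has a run between two given states that starts and ends with all counters zero, then it has one of length at most $F_{d+O(1)}(n)$.

A sequence in a quasi-order is *bad* if no member is greater than or equal to an earlier one.

**Fact 2.3** (Dickson's lemma, with the bounds of [6, 21]). Bad sequences in a disjoint union of $p$ copies of $\mathbb N^k$ are finite. If the entries of the $i$-th member are at most $F_j^{\,i}(n)$, where $n\geq 2$, then the length is at most $F_{j+k+O(1)}(n+p+k)$.

## 3. Two linear orders

In this section all structures are finite. We begin with the negative case. A single binary predicate stores two bits for each pair of elements, and this is enough for two successor relations.

**Theorem 3.1.** *Finite satisfiability of $\mathrm C^2(*,1,\{<_1,<_2\})$ is undecidable.*

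*Proof.* Let $E$ be the extra predicate, and put
$$s_1(x,y):= x<_1y\wedge E(x,y),$$
$$s_2(x,y):= x<_2y\wedge\big((x<_1y\wedge E(y,x))\vee(y<_1x\wedge E(x,y))\big).$$
For $a<_1b$, the atom $E(a,b)$ controls $s_1$ on this pair and $E(b,a)$ controls $s_2$. So $s_1\subseteq{<_1}$ and $s_2\subseteq{<_2}$ can be chosen arbitrarily.

In $\mathrm C^2$ we can require that each element other than the $<_i$-greatest has exactly one outgoing $s_i$-edge, and each element other than the $<_i$-least has exactly one incoming $s_i$-edge. Then $s_i$ is the successor of $<_i$ [3, Lemma 3.1]. Finite satisfiability of $\mathrm{FO}^2$ with unary predicates, two linear orders and both successors is undecidable [14]. ∎

Without the extra predicate, counting can be eliminated. Let $+1_1$ be the successor of $<_1$. The next lemma tracks extremal elements, in the spirit of [22].

**Lemma 3.2.** *For a unary predicate $P$ and $k\ge1$ one can compute an $\mathrm{FO}^2$ sentence over $<_1,+1_1,<_2,P$ and fresh unary predicates, among them $Q_1,\dots,Q_k$, with the following properties. Every finite structure expands to a model of it. In every finite model, $Q_i(a)$ holds iff at least $i$ elements $b$ satisfy $P(b)$, $b<_1a$ and $a<_2b$.*

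*Proof.* Scan the structure along $<_1$, keeping the $k$ elements of $P$ seen so far that are highest in $<_2$. They are kept in $k$ slots. A predicate $C_j$ marks the elements that enter slot $j$. Further unary predicates store at each $x$ the list $L(x)$ of the slots occupied before $x$ is scanned, from the highest occupant to the lowest. Put
$$A_j(x):=\exists y\,(y<_1x\wedge x<_2y\wedge C_j(y)).$$
The sentence states the following rules.

1. The list at the first element is empty.
2. If $P(x)$ holds and some slot is empty, then $x$ enters the first empty slot. If $P(x)$ holds, all slots are occupied, and $A_j(x)$ fails for the last slot $j$ of $L(x)$, then $x$ enters slot $j$. It enters no other slot.
3. If $x$ enters slot $j$, the next list is obtained by deleting $j$, if present, and inserting it right after the slots $i$ with $A_i(x)$. Otherwise the list is unchanged.
4. $Q_i(x)$ holds iff $A_j(x)$ holds for at least $i$ slots $j$.

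These rules are expressible in $\mathrm{FO}^2$ and determine the expansion. By induction along $<_1$, the successive occupants of each slot increase in $<_2$. Hence $A_j(x)$ says that the current occupant of slot $j$ is above $x$, and the slots and lists are as intended. ∎

**Theorem 3.3.** *Finite satisfiability of $\mathrm C^2(*,0,\{<_1,<_2\})$ is decidable.*

*Proof.* Write all quantifiers using $\exists^{\ge k}$, and consider an innermost subformula $\exists^{\geq k}y\,\beta(x,y)$. Either $y=x$, or $y$ lies in one of the four quadrants that the two orders determine around $x$. Once the quadrant and the unary predicates of $x$ are fixed, $\beta$ is a unary property of $y$.

By Lemma 3.2, applied also to the reversed orders, fresh predicates count such elements up to $k$. The subformula can therefore be replaced by a quantifier-free one. Repeating this gives an equisatisfiable $\mathrm{FO}^2$ sentence over $<_1,+1_1,<_2$ and unary predicates. Finite satisfiability of such sentences is decidable [22]. ∎

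## 4. Hardness over infinite orders

The lower bound of [3] carries over whenever finiteness can be enforced.

**Proposition 4.1.** *Satisfiability of $\mathrm C^2(*,*,\{<\})$ is Ackermann-hard over $(\mathbb N,<)$, over $(\mathbb Z,<)$ and over well-orders.*

*Proof.* Finite satisfiability is Ackermann-hard by [3, 4, 12]. Relativise a given sentence to a fresh predicate $P$, and require that $P$ has a least and a greatest element. In $\mathbb N$ and $\mathbb Z$ this makes $P$ finite.

For well-orders, require also an injective function $f$ that maps each non-least element of $P$ to a smaller element of $P$. If $p_0<p_1<\cdots$ are the first elements of $P$, then $f(p_{n+1})=p_n$ by induction. An infinite $P$ with a greatest element would have an element $p_\omega$, for which no value of $f$ is left. So $P$ is finite. Conversely, a finite model extends to a model of each required kind. ∎

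**Remark 4.2.** The two limits mentioned in the introduction already apply to finite structures. A second order is excluded by Theorem 3.1. To see that definable relations are excluded, recall that [3, Section 5] encodes a run of a multicounter automaton by matching each increment with a later decrement. Consider the definable relation "no position between $x$ and $y$ tests the counter incremented at $x$". Requiring it of all matched pairs simulates zero tests, and hence Minsky machines.

## 5. Satisfiability of $\mathrm C^2{+}\mathrm{MSO}$

After passing to a normal form, we divide the problem in two. Local consistency is expressed by an MSO sentence about a word. Global consistency says that the tokens produced in this word can be matched with the tokens consumed in it.

### 5.1. Normal form of $\mathrm C^2$ formulas

By [19, Lemma 1], after splitting each counted relation into functions, we may assume that
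$$\varphi=\forall x\forall y\,(x=y\vee\alpha(x,y))\ \wedge\ \bigwedge_{h=1}^m\forall x\,\exists^{=1}y\,(f_h(x,y)\wedge x\ne y),$$
where $\alpha$ is quantifier-free and the $f_h$ are fresh predicates. More precisely, there is a computable bound above which the models of the original sentence are exactly the reducts of the models of $\varphi$. We inspect the structures up to this size directly, and let $\psi$ exclude them.

### 5.2. 2-types and message types

A *1-type* is a maximal consistent set of literals in $x$ containing $\neg(x<x)$. Let $\Pi$ be the set of 1-types. A *2-type* is a maximal consistent set of literals in $x,y$ that restricts to two 1-types and contains $x\neq y$ and exactly one of $x<y$, $y<x$. Exchanging the variables in a 2-type $\tau$ gives $\tau^{-1}$. We call $\tau$ *admissible* if it implies $\alpha(x,y)\wedge\alpha(y,x)$.

A 2-type is *plain* if it contains no atom $g_j(x,y)$ or $g_j(y,x)$. A plain 2-type is:

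- *invertible* if it contains some $f_h(x,y)$ and some $f_{h'}(y,x)$;
- *one-way* if it contains some $f_h(x,y)$ and no $f_{h'}(y,x)$;
- *silent* if it contains neither kind of atom.

An element $a$ *points to* $b\ne a$ if some $f_h(a,b)$ or $g_j(a,b)$ holds. In a standard model each element points to at most $M=m+\ell$ others.

### 5.3. Normal structures

We now single out boundedly many elements so that silent and one-way types are easy to arrange on the rest. Put $N=2M+1$ and $k=2|\Pi|(N(M+1)+M)$.

**Definition 5.1.** A standard model of $\varphi\wedge\psi$, together with a set $K$ of at most $k$ elements called *kings*, is *normal* if the following hold for all distinct $a,b\notin K$.

(N1) If $a<b$, then some admissible silent 2-type contains $x<y$ and has the 1-types of $a$ and $b$.

(N2) If the type of $(a,b)$ is one-way, then there are infinitely many $b'$ that have the 1-type of $b$, lie on the same side of $a$ as $b$, and are such that the type of $(a,b')$ is plain.

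**Lemma 5.2.** *A satisfiable instance has a normal model.*

*Proof.* Take a standard model. For each 1-type, put its greatest realisation into $K_0$, then the greatest remaining one, and so on, for $N$ steps or until no greatest one exists. Do the same with least realisations. This gives:

(∗) If $b\notin K_0$, then on each side of $b$ there are either infinitely many elements of its 1-type, or at least $N$ elements of $K_0$ of its 1-type.

Let $K_1$ be the set of elements pointed to from $K_0$. Put $a$ into $K_2$ if, for some 1-type and some side of $a$, that side contains infinitely many realisations and all but finitely many of them point to $a$. Each 1-type and side contributes at most $M$ elements to $K_2$. Otherwise some realisation beyond $M+1$ such elements would point to all of them. Thus $K=K_0\cup K_1\cup K_2$ has at most $k$ elements.

For (N1), use (∗) to choose $N$ elements of the 1-type of $a$ below $a$, and $N$ elements of the 1-type of $b$ above $b$. In at most $2NM<N^2$ of the resulting pairs does one element point to the other. Any remaining pair has the required type.

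For (N2), consider a one-way pair $(a,b)$ outside $K$, say with $a<b$. Suppose infinitely many elements of the 1-type of $b$ lie above $a$. Then infinitely many of them do not point to $a$, because $a\notin K_2$. Since $a$ points to only finitely many, (N2) holds for this pair.

Otherwise, by (∗), there are $N$ elements of $K_0$ of this 1-type above $b$. None points to $a$, because $a\notin K_1$. So at least $M+1$ of them form a silent pair with $a$. Choose one, $b'$, making different choices for the at most $m$ elements $b$ that occur with the same $a$. Exchange the 2-types of $(a,b)$ and $(a,b')$.

No pair takes part in two exchanges, so all of them can be made at once. They preserve the order, the 1-types, the $g_j$, admissibility and the number of witnesses of each element. Hence the result is a standard model, and it has no pair violating (N2). ∎

### 5.4. Words with ports

An *alphabet with ports* is a finite alphabet $\Gamma$ with a finite set $D$ of *colours* and vectors $\mathrm{in}(a),\mathrm{out}(a)\in\mathbb N^D$ for $a\in\Gamma$. A position labelled $a$ has $\mathrm{in}(a)(c)$ *inputs* and $\mathrm{out}(a)(c)$ *outputs* of colour $c$. Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, where $\infty$ stands for countable infinity.

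**Definition 5.3.** Let $w$ be a word and $\mathbf x,\mathbf y\in\overline{\mathbb N}^D$. For each colour $c$, add $\mathbf x(c)$ *initial outputs* before $w$ and $\mathbf y(c)$ *final inputs* after $w$. A *wiring from $\mathbf x$ to $\mathbf y$* is a colour-preserving bijection from all outputs to all inputs that sends each output to a strictly later input. The matched pairs are *wires*. We write $\mathbf x\Rightarrow_w\mathbf y$ if a wiring exists.

On finite words and finite vectors this is the usual behaviour of counters. On infinite words, $\mathbf y$ is not determined by $\mathbf x$ and $w$. For example, let $a$ have one output and $b$ one input. Then $a(ab)^\omega$ has wirings from $0$ to $0$ and from $0$ to $1$, but none from $0$ to $2$.

Clearly $\mathbf x\Rightarrow_w\mathbf y$ implies $\mathbf x+\mathbf z\Rightarrow_w\mathbf y+\mathbf z$. Also, $\mathbf x\Rightarrow_w\mathbf y$ and $\mathbf y\Rightarrow_{w'}\mathbf z$ imply $\mathbf x\Rightarrow_{ww'}\mathbf z$. Wirings can be built one colour at a time, and in two independent halves.

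**Lemma 5.4.** *A wiring exists if, for each colour, the inputs can be mapped injectively to earlier outputs and the outputs can be mapped injectively to later inputs.*

*Proof.* The proof of the Cantor–Schröder–Bernstein theorem gives a bijection each of whose pairs is a pair of one of the two injections. ∎

### 5.5. Local consistency

We describe normal models by words. A letter of $\Gamma$ consists of:

- a 1-type;
- a *king number* in $\{0,\dots,k\}$, where $0$ means that the position is not a king;
- a *shade* in $\{1,\dots,2mM+1\}$;
- a list of $k+\ell$ 2-types, called *entries*;
- a set of *links* $(\tau,j)$, where $\tau$ is an admissible invertible 2-type and $j$ is a shade;
- a set of *requests*, which are admissible one-way 2-types.

In links and requests, the 1-type of $x$ must be the 1-type of the letter. A link $(\tau,j)$ asks for a partner of shade $j$.

The colours are the triples $(\tau,i,j)$, where $\tau$ contains $x<y$ and $i,j$ are shades. In a letter of shade $i$, a link $(\tau,j)$ gives an output of colour $(\tau,i,j)$ if $\tau$ contains $x<y$. Otherwise it gives an input of colour $(\tau^{-1},j,i)$. There are no other ports.

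The 1-types in a word interpret the unary predicates, so $\psi$ and the functions $g_j$ can be evaluated in it. A pair of distinct positions is *explicit* if one of them is a king or is the value of some $g_j$ at the other. The entries of a position $p$ give the types of the pairs that $p$ forms with the kings $1,\dots,k$ and with $g_1(p),\dots,g_\ell(p)$. An entry is ignored if the other position does not exist or equals $p$.

Let $\chi$ be an MSO sentence stating the following.

1. No non-zero king number occurs twice. Kings have no links or requests. The 1-type of $p$ contains $g_j(x,x)$ iff $g_j(p)=p$.
2. All entries describing the same explicit pair assign it the same admissible 2-type. This type agrees with the 1-types, the order and the functions $g_j$.
3. For each $p$ and $h$, the atom $f_h(x,y)$ occurs exactly once in total among the types of the explicit pairs $(p,p')$, the links of $p$ and the requests of $p$.
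4. The links of $p$ ask for pairwise different shades, none of which is the shade of a position $g_j(p)$.
5. For each request $\tau$ of $p$, infinitely many positions form a non-explicit pair with $p$ and have the 1-type and the side that $\tau$ prescribes.
6. For each non-explicit pair $p<p'$, some admissible silent 2-type contains $x<y$ and has their 1-types.
7. The sentence $\psi$ holds.

Condition 5 is expressible because a subset of a linear order is infinite iff it has a non-empty subset lacking a least or a greatest element.

**Proposition 5.5.** *The instance is satisfiable iff some word $w$ satisfies $\chi$ and $\mathbf 0\Rightarrow_w\mathbf 0$. Such a word yields a model with the same order.*

*Proof.* Take a normal model. Number its kings and record the types of explicit pairs in the entries. Non-explicit pairs have plain types. Call two elements *partners* if they form a non-explicit pair of invertible type.

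To choose shades, draw arcs from each partner of $p$ to the other partners of $p$ and to the values $g_j(p)$, for every $p$. This digraph has no loops, and its out-degrees are at most $mM$. Every finite subgraph therefore has a vertex of total degree at most $2mM$. By greedy colouring and compactness, the digraph has a proper colouring with $2mM+1$ shades.

Let the links of $p$ record its partners, and let its requests be the one-way types of the non-explicit pairs $(p,p')$. Different witnesses of $p$ give different 2-types, since each $f_h$ has a unique witness. Conditions 1–4 and 7 hold by construction. Condition 5 follows from (N2) and condition 6 from (N1). The pairs of partners form a wiring.

Conversely, take a word satisfying $\chi$ and a wiring from $\mathbf 0$ to $\mathbf 0$. We assign 2-types to pairs of positions in four stages.

First, explicit pairs receive their recorded types.

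Second, a wire of colour $(\tau,i,j)$ from $p$ to $p'$ gives the pair $(p,p')$ the type $\tau$. Neither end is a king. By condition 4, applied at both ends, the pair is not explicit and no other wire joins it.

Third, enumerate all requests of all positions in a sequence of length at most $\omega$. For a request $\tau$ of $p$, choose a position $p'$ as in condition 5 such that $(p,p')$ has no type yet, and give it the type $\tau$. This is possible because the wires at $p$ and the earlier requests have used only finitely many pairs.

Finally, all remaining pairs receive silent types, by condition 6.

All assigned types are admissible, and non-explicit pairs have plain types. So the structure is standard and satisfies the first conjunct of $\varphi$. Serving a request of $p$ creates no witness for $p'$, because its type is one-way. Condition 3 therefore gives the remaining conjuncts of $\varphi$, and condition 7 gives $\psi$. ∎

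### 5.6. Global consistency

This subsection concerns an arbitrary alphabet with ports and an arbitrary MSO sentence $\chi$. We prove the following.

**Theorem 5.6.** *Whether some countable word $w$ satisfies $\chi$ and $\mathbf 0\Rightarrow_w\mathbf 0$ is decidable in Ackermann.*

Let $S$ be the set of theories for a rank $q\ge2$ that is at least the rank of $\chi$. A theory $s$ determines the sets $\mathrm{In}(s)$ and $\mathrm{Out}(s)$ of colours that occur on inputs and on outputs.

A *kind* of port is a colour together with a direction. A word is *mixed* if every kind that occurs in it occurs both strictly before and strictly after each position. Each such kind then occurs infinitely often on both sides of each position. Being mixed depends only on the theory.

A triple $(s,\mathbf x,\mathbf y)\in S\times\overline{\mathbb N}^D\times\overline{\mathbb N}^D$ is *realisable* if $\mathbf x\Rightarrow_w\mathbf y$ for some word $w$ of theory $s$. The support $\operatorname{supp}\mathbf x$ is the set of colours with non-zero entries. We write $(s,\mathbf x,\mathbf y)\preceq(s,\mathbf x',\mathbf y')$ if
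$$\mathbf x\le\mathbf x',\qquad \mathbf y\le\mathbf y',\qquad \operatorname{supp}\mathbf x=\operatorname{supp}\mathbf x',\qquad \operatorname{supp}\mathbf y=\operatorname{supp}\mathbf y'.$$
A triple $t$ is *robust* if every $t'\succeq t$ is realisable.

#### 5.6.1. Rules for infinite blocks

For $B\subseteq D$, let $\mathbf 1_B$ and $\boldsymbol\infty_B$ be the vectors equal to $1$ and to $\infty$ on $B$, and to $0$ elsewhere. We use three rules.

**($\omega$)** From $(e,\mathbf u,\mathbf v)$ infer $(e^\omega,\mathbf u,\boldsymbol\infty_B)$, provided that $\mathbf v\ge\mathbf u+\mathbf 1_B$ and $\operatorname{supp}\mathbf v\subseteq\mathrm{In}(e)\cup B$.

**($\omega^*$)** From $(e,\mathbf v,\mathbf u)$ infer $(e^{\omega^*},\boldsymbol\infty_B,\mathbf u)$, provided that $\mathbf v\ge\mathbf u+\mathbf 1_B$ and $\operatorname{supp}\mathbf v\subseteq\mathrm{Out}(e)\cup B$.

**(mix)** Infer $(s,\mathbf x,\mathbf y)$, without a premise, if $s$ is mixed and for each colour $c$ the pair $(\mathbf x(c),\mathbf y(c))$ is:

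- $(\infty,0)$ if $c\in\mathrm{In}(s)\setminus\mathrm{Out}(s)$;
- $(0,\infty)$ if $c\in\mathrm{Out}(s)\setminus\mathrm{In}(s)$;
- $(0,0)$ if $c$ is in neither set;
- arbitrary if $c$ is in both.

**Lemma 5.7.** *If the premise of a rule, where there is one, is realisable, then its conclusion is robust.*

*Proof.* For ($\omega$), let $\theta(w)=e$ and $\mathbf u\Rightarrow_w\mathbf v$. Let $\mathbf x\ge\mathbf u$ have the same support as $\mathbf u$. We show $\mathbf x\Rightarrow_{w^\omega}\boldsymbol\infty_B$ using Lemma 5.4. Fix a colour $c$.

We first serve the inputs, one copy of $w$ at a time. Before each copy we hold $\mathbf u(c)$ unused earlier outputs; for the first copy we take initial ones. The wiring of $w$ serves the inputs of this copy and leaves $\mathbf v(c)$ outputs unused. We keep $\mathbf u(c)$ of them for the next copy. If $c\in B$, we also set one aside. The infinitely many outputs set aside serve the final inputs.

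We next map the outputs. If $c\in B$, we send all of them to final inputs. If $c\in\mathrm{In}(e)$, each of the countably many outputs precedes infinitely many inputs, so we can choose their images greedily. In the remaining case $\mathbf v(c)=0$, hence $\mathbf u(c)=\mathbf x(c)=0$, and $w$ has no input of colour $c$. Then $w$ has no output of colour $c$ either, since its wiring would have nowhere to send it.

Rule ($\omega^*$) follows by reversing the order and exchanging inputs with outputs.

For (mix), every triple above a conclusion is again a conclusion, so realisability suffices. Take any word of theory $s$. If $c$ occurs in both directions, each input has infinitely many earlier outputs and each output has infinitely many later inputs. Both injections can then be chosen greedily. If $c$ occurs only on inputs, there are infinitely many of them, and we match them with the initial outputs. The case of outputs is symmetric. ∎

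Let $\mathcal R$ be a finite set of robust triples. The *basic* triples are $(\theta(a),\mathrm{in}(a),\mathrm{out}(a))$ for $a\in\Gamma$, together with all triples $\succeq$ a member of $\mathcal R$. The triples *generated* by $\mathcal R$ are obtained from the basic ones by two operations:

- from $(s,\mathbf x,\mathbf y)$ form $(s,\mathbf x+\mathbf z,\mathbf y+\mathbf z)$, for any $\mathbf z\in\overline{\mathbb N}^D$;
- from $(s,\mathbf x,\mathbf y)$ and $(s',\mathbf y,\mathbf z)$ form $(ss',\mathbf x,\mathbf z)$.

Every generated triple is realisable. We call $\mathcal R$ *saturated* if every conclusion of (mix), and every conclusion of ($\omega$) or ($\omega^*$) from a generated premise, is $\succeq$ a member of $\mathcal R$.

#### 5.6.2. Completeness of the rules

**Lemma 5.8.** *If $\mathcal R$ is saturated, then it generates every realisable triple.*

*Proof.* Fix a word $w$ and a wiring from $\mathbf x$ to $\mathbf y$. An *interval* is a non-empty convex set of positions. For an interval $J$, let $\mathbf x_J$ count, by colour, the wires entering $J$ from outside, and let $\mathbf y_J$ count the wires leaving it. Call $J$ *good* if $(\theta(J),\mathbf x_J,\mathbf y_J)$ is generated.

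It suffices to show that $w$ is good, because wires from initial outputs to final inputs can then be added by the first operation. Single positions are good.

*Step 1: an interval made of two consecutive good intervals $J_1<J_2$ is good.* Write $\mathbf y_{J_1}=\mathbf y'+\mathbf z$ and $\mathbf x_{J_2}=\mathbf x'+\mathbf z$, where $\mathbf z$ counts the wires from $J_1$ to $J_2$. Add $\mathbf x'$ to the triple of $J_1$, add $\mathbf y'$ to the triple of $J_2$, and compose. The result is the triple of $J_1\cup J_2$.

*Step 2: an interval $J$ made of consecutive good intervals $J_0<J_1<\cdots$ is good.* By Step 1 we may merge finitely many consecutive pieces. Label each finite union of consecutive pieces by its theory and by the set of colours of the wires that start in it and end beyond $J$. By Ramsey's theorem, we may assume that all $J_n$ with $n\ge1$ have the same label $(e,B)$.

Let $T_n=J_n\cup J_{n+1}\cup\cdots$. By Dickson's lemma for $\overline{\mathbb N}^D$, after further merging we may also assume $\mathbf x_{T_1}\le\mathbf x_{T_2}$.

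Let $\mathbf b$ count the wires from $J_1$ that end beyond $J$. Its support is $B$. Add to the triple of $J_1$ the wires that start before $J_1$ and end in $T_2$. This shows that
$$(e,\ \mathbf x_{T_1},\ \mathbf x_{T_2}+\mathbf b)$$
is generated. We have $\mathbf x_{T_2}+\mathbf b\ge\mathbf x_{T_1}+\mathbf 1_B$. Every colour in the support of $\mathbf x_{T_2}$ occurs on an input of some $J_n$ with $n\geq2$, so it lies in $\mathrm{In}(e)$.

Rule ($\omega$) therefore applies and gives $(e^\omega,\mathbf x_{T_1},\boldsymbol\infty_B)$. This is exactly the triple of $T_1$. By saturation $T_1$ is good, and by Step 1 so is $J$. Symmetrically, rule ($\omega^*$) handles intervals made of an $\omega^*$-sequence of good intervals.

*Step 3: every mixed interval $J$ is good.* If a colour occurs in $J$ only on inputs, then it has infinitely many inputs there, all wired from outside. The case of outputs is symmetric. So the triple of $J$ is a conclusion of (mix).

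*Step 4: $w$ is good.* Write $p\sim p'$ if all subintervals of the closed interval between $p$ and $p'$ are good. By Step 1 this is an equivalence relation with convex classes.

Every interval inside a class is good. Indeed, split it at one of its points. By countability, each side is a finite union, an $\omega$-union or an $\omega^*$-union of consecutive intervals, each contained in a closed interval of the class. Steps 1 and 2 apply.

By Step 1, two different classes cannot be adjacent. Suppose there is more than one class. Then the classes are densely ordered. Choose a non-empty open interval of classes in which the set of kinds of ports that occur is minimal, and let $U$ be the union of these classes. By minimality, each kind that occurs in $U$ occurs between any two classes of $U$.

Let $J\subseteq U$ be an interval. Among the classes meeting $J$, set aside the least and the greatest, if they exist. Their intersections with $J$ are good. The remaining classes lie entirely in $J$. If there are any, they form a dense order without endpoints, so their union is mixed, and it is good by Step 3. By Step 1, $J$ is good.

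Thus all positions of $U$ are equivalent, although $U$ contains more than one class. This contradiction shows that $w$ is a single class, and hence good. ∎

#### 5.6.3. Computing a saturated set

Put $d=|D|$. Let $n\geq 2d+2$ bound $|S|$, $|\Gamma|$ and the entries of the port vectors. By Fact 2.1, we can take $n$ primitive recursive in the size of the input.

**Lemma 5.9.** *Given $\mathcal R$, each of the following reduces to reachability in a VASS with $2d$ counters:*

*(a) whether a triple $(s,\mathbf 0,\mathbf 0)$ with $\chi\in s$ is generated;*

*(b) whether ($\omega$) or ($\omega^*$) has a generated premise and a conclusion that is not $\succeq$ any member of $\mathcal R$.*

*If $L\ge n$ bounds the finite entries in $\mathcal R$, then the VASS has size elementary in $L$. In (b), a successful run gives such a conclusion, with finite entries bounded by the length of the run.*

*Proof.* Consider configurations $(s,\mathbf z)$, where $s$ is a theory or an adjoined identity $1$. A basic triple $(t,\mathbf x,\mathbf y)$ allows the step from $(s,\mathbf x+\mathbf z)$ to $(st,\mathbf y+\mathbf z)$, for any $\mathbf z$. Then $(s,\mathbf x,\mathbf y)$ is generated iff a non-empty sequence of steps leads from $(1,\mathbf x)$ to $(s,\mathbf y)$.

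A VASS simulates these steps with $d$ counters. Its state holds $s$ and flags the colours whose current value is $\infty$. The counter of an unflagged colour holds its value, while the counter of a flagged colour may be changed freely.

Adding $\infty$ sets the flag. Subtracting $\infty$ requires the flag and may clear it, which correctly leaves an arbitrary finite value. A triple above a member of $\mathcal R$ is simulated by subtracting and adding the vectors of that member, with arbitrary further amounts on their respective supports. This proves (a).

For (b), consider ($\omega$); the other rule is treated by reversing the steps. The VASS guesses $e$ and $B$. It produces $\mathbf u$ by unit increments, both in the working counters and in $d$ spare ones. Meanwhile its state records which entries of $\mathbf u$ are infinite, and the other entries up to $L+1$. This information decides whether $(e^\omega,\mathbf u,\boldsymbol\infty_B)$ is above a member of $\mathcal R$. If it is, the VASS rejects.

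Otherwise it simulates steps up to some configuration $(e,\mathbf v)$, and checks the side conditions for each colour $c$:

- If $c\notin\mathrm{In}(e)\cup B$, it requires that $\mathbf u(c)=0$ and that $c$ is unflagged, and leaves the counter untouched.
- Otherwise, if $c$ is flagged, it may empty both counters of $c$.
- Otherwise it requires $\mathbf u(c)$ to be finite. It decrements the working and spare counters together, decrements the working counter once more if $c\in B$, and may then decrement it further.

All counters can end at zero exactly when the side conditions hold. Finally, $\mathcal R$ has at most $|S|(L+2)^{2d}$ members, which gives the size bound. ∎

*Proof of Theorem 5.6.* Start with the set $\mathcal R$ of conclusions of (mix) whose entries lie in $\{0,1,\infty\}$. Every conclusion of (mix) is above one of them. As long as Lemma 5.9(b) finds a new conclusion, add it to $\mathcal R$. By Lemma 5.7, all members of $\mathcal R$ remain robust.

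The added triples form a $\preceq$-bad sequence. Classify triples by their theory and by which entries are zero, positive and finite, or infinite. This turns the sequence into a bad sequence in at most $|S|\cdot9^d$ copies of $\mathbb N^{2d}$. So the process stops, and the final $\mathcal R$ is saturated. By Lemma 5.8, the answer is then given by Lemma 5.9(a).

For the complexity, use shortest runs in Lemma 5.9(b). By Fact 2.2, one round raises a bound $L\geq n$ on the finite entries to at most $F_j(L)$, where $j=2d+O(1)$. By Fact 2.3, there are at most $F_{O(d)}(n)$ rounds. Hence all numbers and all required runs are bounded by $F_{O(d)}(n)$, and the runs can be found by exhaustive search within a time bound of the same form. Since $n$ and $d$ are primitive recursive in the input size, the procedure is in Ackermann. ∎

### 5.7. Main theorem

**Theorem 5.10.** *Satisfiability of $\mathrm C^2{+}\mathrm{MSO}$ over countable linear orders is decidable and Ackermann-complete.*

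*Proof.* The normal form, the alphabet $\Gamma$ and the sentence $\chi$ are computable in elementary time. Proposition 5.5 and Theorem 5.6 give the upper bound. The lower bound follows from Proposition 4.1, since $(\mathbb N,<)$ is definable in MSO. ∎

The next corollary places no restriction on the cardinality of models.

**Corollary 5.11.** *Satisfiability of $\mathrm C^2$ with arbitrary binary predicates, a linear order and its successor is Ackermann-complete over well-orders, over $(\mathbb N,<)$ and over $(\mathbb Z,<)$. It is in Ackermann over $(\mathbb Q,<)$, over scattered orders and over all linear orders. Satisfiability of $\mathrm C^2$ with one well-founded relation is Ackermann-complete.*

*Proof.* In each class of orders listed, the countable members are definable in MSO. Each class is also closed under elementary substructures. So the Löwenheim–Skolem theorem reduces the upper bounds to Theorem 5.10. The lower bounds are Proposition 4.1.

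A relation $R$ is well-founded iff it is contained in a well-order. Adding the conjunct $\forall x\forall y\,(R(x,y)\to x<y)$ therefore reduces the last problem to well-orders. Conversely, $\mathrm C^2$ can say that any two distinct elements are $R$-related in some direction. A well-founded relation with this property has no cycles, so it is transitive, and hence a well-order. ∎

The proof also bounds the ordinals that are needed.

**Corollary 5.12.** *If an instance of $\mathrm C^2{+}\mathrm{MSO}$ has a well-ordered standard model, then it has one of order type below $\omega^\omega$.*

*Proof.* Let $\psi$ state that the order is a well-order. By Proposition 5.5, it suffices to realise every generated triple with a well-ordered theory by a word shorter than $\omega^\omega$. We follow the construction of $\mathcal R$.

Products and rule ($\omega$) preserve this bound, and their premises are well-ordered when their conclusions are. Rule ($\omega^*$) never gives a well-order. For (mix), any word with the given theory will do. By transfinite induction and Ramsey's theorem, the theory of every well-ordered word is obtained from letters by products and $\omega$-powers. So it is the theory of a word shorter than $\omega^\omega$. ∎

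## 6. Conclusion

We have shown that $\mathrm C^2$ with arbitrary binary predicates remains decidable when it shares a countable linear order with full MSO, and that its complexity is the same as over finite orders. This covers well-orders, $(\mathbb N,<)$, $(\mathbb Z,<)$ and well-founded relations. For two finite linear orders, decidability is lost exactly when the first additional binary predicate is allowed.

Several questions are not answered here. For classes in which our reduction does not enforce finiteness, such as $(\mathbb Q,<)$ or the scattered orders, we prove only an upper bound, and it need not be tight. The method uses countability, so it does not apply to fixed uncountable orders such as $\omega_1$ or the real line. Finally, our MSO sentence cannot mention the free binary predicates. We do not know whether reachability along these predicates can be added in the presence of the order, even over finite structures.
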